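# A short proof that infinitary action logic with multiplexing is $\Delta^0_{\omega^\omega}$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pshenitsyn proved that derivability in infinitary action logic with multiplexing is recursively isomorphic to the satisfaction predicate for computable infinitary formulas of rank below $\omega^\omega$. It is therefore $\Delta^0_{\omega^\omega}$-complete. We give a short proof that needs no cut elimination, invertibility, focusing or normal form for derivations. In our reduction, true instances have explicit derivations, and one model of binary relations refutes all false instances. The same proof shows that the fragment of depth $k\ge1$ is $\Delta^0_{\omega^k}$-complete, as Pshenitsyn conjectured.

## 1. Introduction

Kuznetsov and Speranski [5] introduced the calculus $!^m\nabla\mathrm{ACT}_\omega$ and placed its derivability problem between levels $\omega$ and $\omega^\omega$ of the hyperarithmetical hierarchy. Pshenitsyn [8, Theorems 1 and 2] proved that the problem is recursively isomorphic to the satisfaction predicate $\mathrm{SAT}_{<\omega^\omega}$, and hence $\Delta^0_{\omega^\omega}$-complete under Turing reductions. He proved the same for the fragment with no $*$ in the scope of $!$. He also placed the fragment of depth $k$ between levels $\omega^k$ and $\omega^{k+1}$, and conjectured that $\omega^k$ is exact [8, §4].

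That is the only proof of the completeness theorem known to me. Later hyperarithmetical lower bounds for related systems also analyse derivations, using a dyadic calculus in [4] and focusing in [2].

The *depth* of a formula or sequent is the maximal nesting of $!$ and $*$ in it. For $1\le k\le\omega$, let $D_k$ be the set of derivable sequents of depth at most $k$. Thus $D_\omega$ is the set of all derivable sequents. Let $D_k^-$ consist of the members of $D_k$ with no $*$ in the scope of $!$. Write $H(\alpha)$ for the $\alpha$-th Turing jump of $\emptyset$. As in [8], for limit $\lambda$ the class $\Delta^0_\lambda$ consists of the sets computable from $H(\lambda)$.

**Theorem.** *For $1\le k\le\omega$, the sets $D_k$, $D_k^-$, $H(\omega^k)$ and $\mathrm{SAT}_{<\omega^k}$ are recursively isomorphic. In particular, derivability in $!^m\nabla\mathrm{ACT}_\omega$ is $\Delta^0_{\omega^\omega}$-complete under Turing reductions.*

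**What is new.** For $k=\omega$ the statement is Pshenitsyn's and the proof is new. For finite $k$ the statement confirms his conjecture, of which I know no earlier proof. There are three simplifications.

1. The sequent in [8] runs two rewriting machines at each quantifier step and must synchronise them. Ours only records the numbers chosen. One grammar checks the record at the end.
2. To show that false instances give underivable sequents, [8] uses cut admissibility, a normal form theorem and a step-by-step analysis of proof search. We replace all of this by one countermodel, verified by induction on a natural number.
3. For the upper bound we count only occurrences of $!$ and $*$. All other rules, including permutation, are handled by a finite search.

**Credit.** I keep from [5, 8] the use of $!$ and $*$ as quantifiers. The formulas $E_j$ below are stripped-down versions of the "energy" formulas of [8, §§3.1, 3.6]. Simulating rewriting with $!\nabla$ goes back to [3]. Proving an encoding faithful by means of a model is an idea used by Lafont [7] with phase semantics. Relational models of the Lambek calculus are standard [1].

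The proof uses only two kinds of outside results:

- Every computably enumerable (c.e.) language is generated by an unrestricted grammar [6, Chapter 9].
- Basic recursion theory [9]: the s-m-n theorem, effective transfinite recursion, the fact that a Turing reduction of $X$ to $Y$ effectively yields one of $X'$ to $Y'$, and Myhill's theorem that sets one-one reducible to each other are recursively isomorphic.

## 2. Definitions

### The calculus

Formulas are built from variables and $\mathbf0,\mathbf1$ using $\backslash,/,\cdot,\wedge,\vee,{}^*,!,\nabla$. Capital Greek letters in sequents denote finite sequences of formulas, and $A^n$ is the sequence of $n$ copies of $A$. The *elementary* axioms and rules are the following, where $i\in\{1,2\}$:

$$
A\vdash A\qquad \Gamma,\mathbf0,\Delta\vdash C\qquad \vdash\mathbf1\qquad
\frac{\Gamma,\Delta\vdash C}{\Gamma,\mathbf1,\Delta\vdash C}\qquad
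\frac{\Gamma,A,B,\Delta\vdash C}{\Gamma,A\cdot B,\Delta\vdash C}\qquad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\cdot B}
$$

$$
\frac{\Pi\vdash A\quad\Gamma,B,\Delta\vdash C}{\Gamma,\Pi,A\backslash B,\Delta\vdash C}\qquad
\frac{A,\Pi\vdash B}{\Pi\vdash A\backslash B}\qquad
\frac{\Pi\vdash A\quad\Gamma,B,\Delta\vdash C}{\Gamma,B/A,\Pi,\Delta\vdash C}\qquad
\frac{\Pi,A\vdash B}{\Pi\vdash B/A}
$$

$$
\frac{\Gamma,A_i,\Delta\vdash C}{\Gamma,A_1\wedge A_2,\Delta\vdash C}\qquad
\frac{\Pi\vdash A_1\quad\Pi\vdash A_2}{\Pi\vdash A_1\wedge A_2}\qquad
\frac{\Gamma,A_1,\Delta\vdash C\quad\Gamma,A_2,\Delta\vdash C}{\Gamma,A_1\vee A_2,\Delta\vdash C}\qquad
\frac{\Pi\vdash A_i}{\Pi\vdash A_1\vee A_2}
$$

$$
\frac{\Gamma,A,\Delta\vdash C}{\Gamma,\nabla A,\Delta\vdash C}\qquad
\frac{A\vdash B}{\nabla A\vdash\nabla B}\qquad
\frac{\Gamma,\Pi,\nabla A,\Delta\vdash C}{\Gamma,\nabla A,\Pi,\Delta\vdash C}\qquad
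\frac{\Gamma,\nabla A,\Pi,\Delta\vdash C}{\Gamma,\Pi,\nabla A,\Delta\vdash C}
$$

The remaining four are the *iteration* rules, where $n\ge0$:

$$
\frac{\Gamma,A^n,\Delta\vdash C}{\Gamma,{!A},\Delta\vdash C}\,(!L)\qquad
\frac{A\vdash B}{{!A}\vdash{!B}}\,(!R)\qquad
\frac{(\Gamma,A^n,\Delta\vdash C)_{n<\omega}}{\Gamma,A^*,\Delta\vdash C}\,(*L)\qquad
\frac{\Pi_1\vdash A\ \ \cdots\ \ \Pi_n\vdash A}{\Pi_1,\dots,\Pi_n\vdash A^*}\,(*R)
$$

Derivations are well-founded trees. Premises contain only subformulas of the conclusion, so $D_k$ and $D_k^-$ are also the sets of theorems of the corresponding fragments.

### Jumps and satisfaction

We identify finite objects with their codes, and code ordinals below $\omega^\omega$ by their Cantor normal forms. Following [8], put

$$
H(0)=\emptyset,\qquad H(\alpha+1)=H(\alpha)',\qquad
H(\gamma)=\{\langle\beta,n\rangle:\beta<\gamma,\ n\in H(\beta)\}
$$

for limit $\gamma\le\omega^\omega$.

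A *computable infinitary formula* in the variables $x_1,\dots,x_i$ is given by an index $(Q,\alpha,i,e)$, where $Q\in\{\Sigma,\Pi\}$ is its *type* and $\alpha<\omega^\omega$ is its *rank*.

- If $\alpha=0$, it is the $e$-th quantifier-free formula of arithmetic in these variables.
- If $\alpha>0$ and $Q=\Sigma$, it is the disjunction, over all $\langle\beta,j,e'\rangle$ in the $e$-th c.e. set with $\beta<\alpha$, of the formulas $\exists x_{i+1}\dots\exists x_{i+j}\,\varphi$, where $\varphi$ has index $(\Pi,\beta,i+j,e')$.
- If $\alpha>0$ and $Q=\Pi$, it is defined dually, using conjunction, $\forall$ and formulas of type $\Sigma$.

An *instance* is an index together with values for $x_1,\dots,x_i$. The set $\mathrm{SAT}_{<\lambda}$ consists of the instances of rank below $\lambda$ that are true in $\mathbb N$.

From now on fix $1\le k\le\omega$, and put $\lambda=\omega^k$ and $T=\mathrm{SAT}_{<\lambda}$. Let $D$ be either $D_k$ or $D_k^-$. We prove the cycle of one-one reductions

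$$T\le_1D\le_1H(\lambda)\le_1T.$$

## 3. The lower bound: $T\le_1 D$

### 3.1. The reduction

**Lemma 1.** *There are computable functions $r:\mathbb N\to\lambda$ and $f:\mathbb N^3\to\mathbb N$ such that:*

- (a) *$x\in T$ if and only if $\exists m\,\forall n\ f(x,m,n)\in T$;*
- (b) *$r(f(x,m,n))$ is either $0$ or smaller than $r(x)$;*
- (c) *the set $\{x\in T:r(x)=0\}$ is decidable.*

*Proof.* Let $r(x)$ be the rank of $x$ if $x$ is an instance of rank below $\lambda$, and $0$ otherwise. Then (c) holds. If $r(x)=0$, put $f(x,m,n)=x$.

Suppose $r(x)>0$. Consider the instances obtained from $x$ by choosing a disjunct or conjunct and values for its quantified variables. Add one instance of rank $0$, false if $x$ has type $\Sigma$ and true if $x$ has type $\Pi$. This gives a nonempty c.e. set of instances of smaller rank. Enumerate it as $y_0,y_1,\dots$, uniformly in $x$ and allowing repetitions. Put $f(x,m,n)=y_m$ for type $\Sigma$, and $f(x,m,n)=y_n$ for type $\Pi$. ∎

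We define *histories*, which are words over $\{a,b,c\}$, together with their *values*:

- $b^xc$ is a history with value $x$;
- if $h$ is a history with value $y$, then $ha^mb^nc$ is a history with value $f(y,m,n)$.

Each history is built in exactly one way. Call it *true* if its value is in $T$, and *false* otherwise. Its *rank* $r(h)$ is $r$ of its value.

Let $K$ be the set of all histories except the false ones of rank $0$. By (c), $K$ is decidable. Fix a grammar generating $K$, with finite alphabet $V\supseteq\{a,b,c\}$, start symbol $s\in V$, and finitely many productions $u\to v$ with $u$ nonempty. Write $\Rightarrow$ for one rewriting step. Since $K$ does not contain the empty word $\varepsilon$, we may take every $v$ nonempty too: replace $u\to\varepsilon$ by $pu\to p$ and $up\to p$ for all $p\in V$.

Treat the letters of $V$ and one new letter $q$ as variables. Inside a formula, a word stands for the product of its letters. Standing alone in an antecedent, it is the sequence of its letters. Define

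$$
P=\nabla\bigwedge_{u\to v}(v\backslash u),\qquad
E_0={!\big(q\backslash(a\cdot q)\big)}\cdot\big(q\backslash(b^*\cdot c\cdot q)\big),\qquad
E_{j+1}=q\backslash(q\cdot E_j^*).
$$

Given $x$, compute natural numbers $j<k$ and $N$ with $r(x)<\omega^j\cdot N$. Let $S_x$ be the sequent

$$
{!P},\ b^x,\ c,\ q,\ E_j^N\ \vdash\ s\cdot q .
$$

The map $x\mapsto S_x$ is computable and injective. The sequent $S_x$ has depth at most $j+1\le k$ and has no $*$ in the scope of $!$. So it suffices to show that $S_x$ is derivable exactly when $x\in T$.

Informally, $E_0$ extends the history by one round, with $m$ chosen by the prover and $n$ by an opponent. The formula $E_{j+1}$ lets the opponent demand any number of copies of $E_j$. At the end, $!P$ checks that the opponent has not reached a false history of rank $0$.

### 3.2. True instances

**Lemma 2.** *If $x\in T$, then $S_x$ is derivable.*

*Proof.* For a nonempty word $v$ of variables, the product rules and the left rule for $\backslash$ give the derived rule

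$$
\frac{\Gamma,\ A_1,\dots,A_l,\ \Delta\vdash C}{\Gamma,\ v,\ v\backslash(A_1\cdot\ldots\cdot A_l),\ \Delta\vdash C}.\tag{1}
$$

Call a sequence $\Delta$ *good* if ${!P},h,q,\Delta\vdash s\cdot q$ is derivable for every true history $h$. All sequents in this proof have succedent $s\cdot q$, so we write only their antecedents.

*The empty sequence is good.* We show by induction on $t$ that $P^t,w,q$ is derivable whenever $s\Rightarrow^t w$. For $t=0$ this is the derivable sequent $s,q\vdash s\cdot q$. Suppose $s\Rightarrow^t yuz\Rightarrow yvz$, where $u\to v$ is a production. From $P^t,y,u,z,q$, rule (1) gives

$$P^t,\ y,\ v,\ v\backslash u,\ z,\ q.$$

The left rules for $\wedge$ and $\nabla$ turn $v\backslash u$ into $P$, and permutation moves it to the front. This completes the induction. Every true history belongs to $K$, so $(!L)$ gives the claim.

*If $\Delta$ is good, then so is $E_j,\Delta$.* We use induction on $j$, for all $\Delta$ at once. Let $h$ be a true history.

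For $j=0$, use (a) to choose $m$ such that $ha^mb^nc$ is true for every $n$. Then ${!P},h,a^m,b^n,c,q,\Delta$ is derivable for every $n$. By $(*L)$ and (1) we obtain

$${!P},\ h,\ a^m,\ q,\ q\backslash(b^*\cdot c\cdot q),\ \Delta .$$

Applying (1) another $m$ times gives

$${!P},\ h,\ q,\ \big(q\backslash(a\cdot q)\big)^m,\ q\backslash(b^*\cdot c\cdot q),\ \Delta .$$

Now $(!L)$ and the left product rule give ${!P},h,q,E_0,\Delta$.

For $j+1$, repeated use of the induction hypothesis shows that $E_j^n,\Delta$ is good for every $n$. Hence $(*L)$ gives ${!P},h,q,E_j^*,\Delta$, and (1) gives ${!P},h,q,E_{j+1},\Delta$.

It follows that $E_j^N$ is good. Take $h=b^xc$. ∎

### 3.3. False instances

Let $X$ be a set and $I$ its identity relation. Assign to each variable $p$ a relation $[p]\subseteq X\times X$. Interpret $\mathbf0,\mathbf1,\wedge,\vee$ as $\emptyset,I,\cap,\cup$. Interpret product as composition from left to right, and $*$ as reflexive transitive closure. Put

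$$
\begin{aligned}
{}[A\backslash B]&=\{(y,z):\text{for all }w,\ (w,y)\in[A]\text{ implies }(w,z)\in[B]\},\\
[B/A]&=\{(y,z):\text{for all }w,\ (z,w)\in[A]\text{ implies }(y,w)\in[B]\},\\
[!A]=[\nabla A]&=\begin{cases}I&\text{if }I\subseteq[A],\\ \emptyset&\text{otherwise.}\end{cases}
\end{aligned}
$$

Interpret a sequence by composition, and the empty sequence by $I$.

*Every derivable sequent $\Gamma\vdash C$ satisfies $[\Gamma]\subseteq[C]$.* Indeed, each rule preserves this property. For the rules not involving $!$ or $\nabla$, this holds because composition is associative, has unit $I$, distributes over arbitrary unions, and has the two divisions as its residuals. The operation interpreting $!$ and $\nabla$ is monotone, which gives their right rules. Its value at $[A]$ is contained in $[A]^n$ for every $n\ge0$, which gives their left rules. Its values $I$ and $\emptyset$ commute with every relation, which gives permutation.

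**Lemma 3.** *If $x\notin T$, then $S_x$ is not derivable.*

*Proof.* Let $X$ be the disjoint union of the set $V^*$ of words and the set of ordinals below $\omega^\omega$. Put

$$
\begin{aligned}
{}[p]&=\{(y,z)\in V^*\times V^*:\ yp\Rightarrow^*z\}\qquad(p\in V),\\
[q]&=\{(ha^m,\beta):\ h\text{ is a false history},\ m\ge0,\ r(h)<\beta<\omega^\omega\}.
\end{aligned}
$$

For every nonempty $w\in V^*$ we have

$$[w]=\{(y,z)\in V^*\times V^*:yw\Rightarrow^*z\},$$

since all rewriting can be postponed until the last letter has been appended. In particular $(y,yw)\in[w]$. Also $[v]\subseteq[u]$ for every production $u\to v$. Thus $I\subseteq[v\backslash u]$ for every production, and so $[!P]=I$.

We claim that, for every $j$,

$$(\beta+\omega^j,\ \beta)\in[E_j]\qquad\text{whenever }1\le\beta<\omega^\omega.\tag{2}$$

Let $j=0$. By definition $[q]\subseteq[a\cdot q]$, so the first factor of $E_0$ denotes $I$. For the second factor, take any pair $(ha^m,\beta+1)\in[q]$, with $h$ false and $r(h)\le\beta$. By (a), the history $h'=ha^mb^nc$ is false for some $n$. By (b) and $\beta\ge1$, we have $r(h')<\beta$. Therefore $(ha^m,h')\in[b^*\cdot c]$ and $(h',\beta)\in[q]$. Hence $(ha^m,\beta)\in[b^*\cdot c\cdot q]$, as required.

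Assume (2) for $j$, and take any pair $(y,\beta+\omega^{j+1})\in[q]$. Every ordinal below $\beta+\omega^{j+1}$ is below some $\beta+\omega^j\cdot n$. So $(y,\beta+\omega^j\cdot n)\in[q]$ for some $n$. Applying the induction hypothesis $n$ times gives $(\beta+\omega^j\cdot n,\beta)\in[E_j^*]$. Hence $(y,\beta)\in[q\cdot E_j^*]$. This proves (2) for $j+1$.

Now let $x\notin T$, and take $j,N$ from the definition of $S_x$. The history $b^xc$ is false and has rank below $1+\omega^j\cdot N$. The path

$$
\varepsilon\ \xrightarrow{\ !P\ }\ \varepsilon\ \xrightarrow{\ b^x,\,c\ }\ b^xc\ \xrightarrow{\ q\ }\ 1+\omega^j\cdot N\ \xrightarrow{\ E_j^N\ }\ 1
$$

shows that $(\varepsilon,1)$ belongs to the interpretation of the antecedent of $S_x$.

Suppose that $(\varepsilon,1)\in[s\cdot q]$. Then $s\Rightarrow^*ha^m$ for some $m$ and some false history $h$ of rank $0$, so $ha^m\in K$. Every word of $K$ ends in $c$, so $m=0$ and $h\in K$. This contradicts the definition of $K$. Thus $S_x$ fails in the model and is not derivable. ∎

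Lemmas 2 and 3 give $T\le_1D$.

## 4. The upper bound: $D\le_1H(\lambda)$

For a sequent $S$, let $n_i$ be the number of occurrences in $S$ of subformulas $!A$ or $A^*$ with $A$ of depth $i$. Define the *weight* of $S$ as

$$\mu(S)=\dots+\omega^2\cdot n_2+\omega\cdot n_1+n_0 .$$

If $S$ has depth at most $k$, then $\mu(S)<\lambda$.

Passing from the conclusion of an elementary rule to a premise increases no $n_i$. Passing from the conclusion of an iteration rule to a premise strictly lowers the weight. This is because an occurrence of $!A$ or $A^*$ disappears, and new copies of $A$ affect only the coefficients of lower powers of $\omega$.

Let $Y_\alpha$ be the set of derivable sequents of weight below $\alpha$.

**Lemma 4.** *$Y_{\alpha+1}$ is computable from the jump $Y_\alpha'$, uniformly in $\alpha<\omega^\omega$.*

*Proof.* Given $S$, reject if $\mu(S)>\alpha$. Otherwise let $F$ consist of $S$ and all sequents reached from it by repeatedly passing to premises of elementary rules. These steps introduce no new variables and do not increase the total number of occurrences of variables, constants and connectives. Hence $F$ is finite and can be computed from $S$. Its members have weight at most $\alpha$.

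Mark each member of $F$ that is the conclusion of an iteration rule whose premises are all derivable. Such premises have weight below $\alpha$, so "derivable" here means "in $Y_\alpha$". For $(!L)$, $(!R)$ and $(*R)$, the test is a $\Sigma^0_1$ question relative to $Y_\alpha$. For $(*L)$, it is one $\Pi^0_1$ question relative to $Y_\alpha$ for each starred formula of the antecedent. So the oracle $Y'_\alpha$ determines the marks.

Now close the marked set, within $F$, under the elementary axioms and rules. Every marked sequent is derivable. Conversely, every derivable member of $F$ gets marked, by induction on its derivation. Accept if and only if $S$ is marked. ∎

Effective transfinite recursion now gives, uniformly in $\alpha<\omega^\omega$, a program that decides $Y_\alpha$ with oracle $H(\alpha)$:

- The set $Y_0$ is empty.
- At a successor, use Lemma 4 and the uniformity of the jump.
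- At a limit $\alpha$, reject $S$ if $\mu(S)\ge\alpha$. Otherwise run the program for $\mu(S)+1$, whose oracle is a column of $H(\alpha)$.

Let $g(S)$ be an index of the oracle program that ignores its input, runs the program for $\mu(S)+1$ on $S$, and halts exactly if that program accepts. By the s-m-n theorem and padding, we can take $g$ computable and injective. Then

$$S\text{ is derivable}\iff g(S)\in H(\mu(S)+2).$$

If $S$ satisfies the syntactic restrictions defining $D$, then $\mu(S)+2<\lambda$, and we send $S$ to $\langle\mu(S)+2,g(S)\rangle$. We send any other $S$ to $\langle0,S\rangle$, which is not in $H(\lambda)$. This is a one-one reduction of $D$ to $H(\lambda)$.

## 5. Closing the cycle: $H(\lambda)\le_1T$

This step is classical and does not involve the calculus. We include it for completeness.

For $\alpha\le\lambda$ and $z\in\mathbb N$, we define sentences $\theta^1_{\alpha,z}$ and $\theta^0_{\alpha,z}$ that express $z\in H(\alpha)$ and $z\notin H(\alpha)$ respectively. Their ranks will be at most the ordinal product $3\cdot\alpha$.

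For $\alpha=0$, take a false and a true sentence of rank $0$. For limit $\alpha$, put $\theta^t_{\alpha,z}=\theta^t_{\beta,n}$ if $z=\langle\beta,n\rangle$ with $\beta<\alpha$, and $\theta^t_{\alpha,z}=\theta^t_{0,z}$ otherwise. At successors put

$$
\theta^1_{\alpha+1,z}=\bigvee_\sigma\ \bigwedge_{i<|\sigma|}\theta^{\sigma(i)}_{\alpha,i},
\qquad
\theta^0_{\alpha+1,z}=\bigwedge_\sigma\ \bigvee_{i<|\sigma|}\theta^{1-\sigma(i)}_{\alpha,i}.
$$

Here $\sigma$ ranges over the c.e. set of finite binary strings such that oracle program $z$ halts on input $z$ with all its queries answered by $\sigma$. To make the types alternate, wrap any $\theta^t_{\alpha,i}$ of the wrong type in a one-term disjunction or conjunction of rank $3\cdot\alpha+1$. Give the inner and outer displayed connectives the ranks $3\cdot\alpha+2$ and $3\cdot\alpha+3$.

By induction, the sentences have the stated meanings. Effective transfinite recursion computes their indices. Since $3\cdot\beta<\beta+\omega\le\lambda$ for every $\beta<\lambda$, each $\theta^1_{\lambda,z}$ has rank below $\lambda$. Thus $z\mapsto\theta^1_{\lambda,z}$ is a many-one reduction of $H(\lambda)$ to $T$.

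To make it injective, wrap the sentence in alternating one-term conjunctions and disjunctions until it differs from the sentences assigned to all smaller $z$. Each wrapping raises the rank by one, so the rank stays below $\lambda$.

We have shown $T\le_1D\le_1H(\lambda)\le_1T$ for both $D=D_k$ and $D=D_k^-$. Myhill's theorem now gives the Theorem. ∎
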